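\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions of the singular Keller-Segel system]{Large solutions of the singular Keller-Segel system: boundary spike formation and global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Keller-Segel system with logarithmic sensitivity $\chi\ln w$ and consumption $uw^m$ for initial data of arbitrary size. We first consider the half-line with zero-flux and Dirichlet boundary conditions, linear consumption and equal diffusivities. We prove that if $\chi$ exceeds an absolute constant, then the boundary captures the whole bacterial mass $\lambda$. Solutions approach a compact set of boundary spikes with width of order $(\chi\lambda)^{-1}$ and height of order $\chi\lambda^2$, the same scales as the steady state. Then we consider superlinear consumption in convex domains of any dimension $d\geq2$ with Neumann boundary conditions. Under an explicit condition on the parameters, which reads $\chi\leq 4(m-1)/d$ for equal diffusivities and $d\geq3$, all solutions are global and bounded, and the density converges to its mean. Both results come from pointwise differential inequalities in which the consumption controls the logarithmic gradient of the nutrient.
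\end{abstract}
\maketitle

\section{Introduction}
To explain the bacterial bands seen by Adler \cite{Adler}, Keller and Segel \cite{KS} introduced the system
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln w),\\
w_t=\varepsilon\Delta w-uw^m.
\end{cases}
\end{equation}
Here bacteria of density $u$ consume a nutrient of concentration $w$ and climb its gradient. The parameters $\chi$, $\varepsilon$ and $m$ measure the strength of chemotaxis, the diffusivity of the nutrient and the order of consumption. The difficulty of \eqref{KS} is that consumption drives $w$ towards zero, where the sensitivity is singular.

In one dimension and for $m=1$, large solutions are well understood when the limiting density is a positive constant (cf. \cite{LPZ,TWW}). In higher dimensions there are global solutions for small data \cite{WXY}, and generalized solutions for large data in the plane \cite{Win16}. Large-data regularity has been obtained after adding logistic damping \cite{LL} or nonlinear diffusion \cite{Lan}, or after making the consumption sublinear in $u$ \cite{LV}. Recently Shi, Wang and Yang \cite{SWY} proved global classical solvability in every dimension when $m=1$ and $\ln w$ is replaced by $w$. Their result does not cover the logarithmic sensitivity.

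Patterns appear when nutrient is supplied through the boundary. Carrillo, Li and Wang \cite{CLW} considered \eqref{KS} on $\R_+=[0,\infty)$ with
\begin{equation}\label{bc}
(u_x-\chi u(\ln w)_x)(0,t)=0,\quad w(0,t)=b>0,\quad (u,w)(x,0)=(u_0,w_0)(x).
\end{equation}
They found an explicit steady state $(U,W)$, showed that $U$ tends to a Dirac mass at the boundary as $\chi\to\infty$ or $\varepsilon\to0$, and proved its stability under small perturbations in weighted spaces. Later work treats convergence rates \cite{SL}, radial solutions in balls \cite{CLWY} and related models \cite{CXX,HW}. All these stability results start near a steady state. They leave open whether a spike \emph{forms} from a general population, or whether part of the population instead follows the nutrient to infinity.

The aim of this paper is to obtain results on \eqref{KS} with no smallness assumption on the data. We show the following.
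\begin{enumerate}
\item[(i)] Let $m=\varepsilon=1$ and let $\chi$ exceed an absolute constant. Then no mass escapes to infinity in \eqref{KS}-\eqref{bc}, and the solution approaches a compact set of boundary spikes with the width and height of $U$. In particular, the Dirac concentration as $\chi\to\infty$, known for the steady state, holds at large times for solutions of any size (see Theorem \ref{thm1}).
\item[(ii)] Let $m>1$ and $\varepsilon>0$, and let $\chi$ satisfy an explicit bound independent of the data. Then the Neumann problem for \eqref{KS} in a convex domain of any dimension $d\geq2$ has global bounded classical solutions, and we determine their large-time behavior (see Theorem \ref{thm2}).
\end{enumerate}
To our knowledge, (i) is the first large-data result on the formation of the spike of \cite{CLW}, and (ii) is the first large-data regularity result for the unmodified system \eqref{KS} in dimensions $d\geq3$.

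For (i) we work with antiderivatives, an idea taken from \cite{CLW}, but we use no linearization. A mass $\mu$ at distance $x$ from the boundary obeys a hyperbolic system with effective viscosity $(\chi\mu x)^{-1/2}$, so all estimates have to be uniform in the viscosity. We prove that mass cannot move outwards across a range of scales without losing a fixed fraction on the way. Indeed, the mass has bounded speed, so it must deplete the nutrient as it passes. A maximum principle shows, on the other hand, that almost no depletion is possible if almost all the mass gets through.

To detect the depletion we bound $(\ln w)_x^2$ pointwise in terms of $u$. For this we combine a Bernstein-type cutoff with the invariant regions of Chueh, Conley and Smoller \cite{CCS}. The hyperbolic system involved and its Riemann invariants were studied by T\'oth and Werner \cite{TW} and T\'oth and Valk\'o \cite{TV} in connection with deposition models. For (ii) the corresponding tool is an inequality of Li-Yau type \cite{LY}. It lets us use the weighted functional that Winkler \cite{Win11} introduced for models with signal production.

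We stress what is not proved. We do not show that the compact set in (i) consists of $(U,W)$ alone, so global asymptotic stability of the steady state remains open. The proof of (i) uses $m=\varepsilon=1$ and the largeness of $\chi$, and its constants are far from optimal. Result (ii) does not cover $m=1$ or Dirichlet conditions.

Section \ref{sec2} recalls the steady state and states the main results. They are proved in Sections \ref{sec3} and \ref{sec4}.

\section{Boundary spikes and main results}\label{sec2}
The zero-flux condition in \eqref{bc} preserves the mass $\lambda=\int_0^\infty u_0\,dx$. For $m=\varepsilon=1$ the steady state of \cite{CLW} is
\begin{equation}\label{steady}
U(x)=\frac{\lambda}{\ell}\Big(1+\frac x\ell\Big)^{-2},\quad
W(x)=b\Big(1+\frac x\ell\Big)^{-2/\chi},\quad \ell=\frac{2(\chi+2)}{\lambda\chi^2}.
\end{equation}
For large $\chi$, its width is of order $(\chi\lambda)^{-1}$ and its height is of order $\chi\lambda^2$.

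We assume that $u_0\geq0$ is uniformly continuous with mass $\lambda>0$, that $w_0\in C^1(\R_+)$, and that for some $K_0>0$
\begin{equation}\label{data}
0<w_0\leq w_0(0)=b,\quad \int_x^\infty u_0\,dy\leq \frac{K_0}{(1+x)^{1/2}},\quad
\frac{|w_0'(x)|}{w_0(x)}\leq \frac{K_0}{(1+x)^{3/4}}.
\end{equation}
The constants $K_0$, $\lambda$ and $b$ are arbitrary. For example, $u_0$ may be any compactly supported density, placed anywhere, with $w_0=W$ or $w_0\equiv b$.

\begin{theorem}\label{thm1}
Let $m=\varepsilon=1$ and assume \eqref{data}. For every $\chi>0$, problem \eqref{KS}-\eqref{bc} has a unique global classical solution such that $u$ and $w_x/w$ are bounded on $\R_+\times[0,\infty)$. Moreover, there are absolute constants $\chi_0,\eta,C_*>0$ such that the following hold for $\chi\geq\chi_0$.
\begin{enumerate}
\item No mass escapes to infinity:
\[
\sup_{t\geq0}\,\sup_{x>0}\,x^{\eta}\int_x^\infty u(y,t)\,dy<\infty .
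\]
\item There is a compact set $\mathcal A\subset (L^1\cap L^\infty)(\R_+)\times C^1_{\rm loc}(\R_+)$, depending only on $\chi,\lambda,b$, such that $(u,w)(\cdot,t)\to\mathcal A$ as $t\to\infty$. Every $(\hat u,\hat w)\in\mathcal A$ has mass $\lambda$ and satisfies, for all $x>0$,
\begin{equation}\label{attr}
\hat u(x)\leq C_*\chi\lambda^2,\qquad
\int_x^\infty \hat u\,dy\leq \frac{C_*\lambda}{(\chi\lambda x)^{\eta}},\qquad
be^{-2\sqrt{\lambda x/\chi}}\leq \hat w(x)\leq b .
\end{equation}
\item For every bounded continuous function $\zeta$ and every $R>0$,
\[
\lim_{\chi\to\infty}\limsup_{t\to\infty}
\Big(\Big|\int_0^\infty u(x,t)\zeta(x)\,dx-\lambda\zeta(0)\Big|+\|w(\cdot,t)-b\|_{L^\infty(0,R)}\Big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{attr}, the median of $\hat u$ is comparable to $(\chi\lambda)^{-1}$ and its maximum is comparable to $\chi\lambda^2$, from above and below, with absolute constants. These are the scales of \eqref{steady}.
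\end{remark}

Next let $\Omega\subset\R^d$, $d\geq2$, be a bounded convex domain with smooth boundary and outer normal $\mathbf n$. We impose
\begin{equation}\label{neu}
\partial_{\mathbf n}u=\partial_{\mathbf n}w=0\ \text{ on }\partial\Omega,\qquad (u,w)(\cdot,0)=(u_0,w_0).
\end{equation}

\begin{theorem}\label{thm2}
Let $m>1$, $\varepsilon>0$ and $\chi>0$ satisfy
\begin{gather}
d\chi\big(\chi+m-1+(m+1)\varepsilon\big)^2\leq4(m-1)\varepsilon(\chi+2m)(\chi+2m-2+2\varepsilon),\label{c1}\\
(\sqrt{2d}-1)\chi<2(m-1).\label{c2}
\end{gather}
Let $0\leq u_0\in C(\overline\Omega)$ have mean $\bar u>0$, and let $w_0\in W^{1,\infty}(\Omega)$ be positive on $\overline\Omega$. Then \eqref{KS}, \eqref{neu} has a unique global classical solution. It is bounded, and as $t\to\infty$
\[
\|u-\bar u\|_{L^\infty}+\|\nabla\ln w\|_{L^\infty}=O(t^{-1}),\qquad
\big\|((m-1)\bar ut)^{\frac1{m-1}}w-1\big\|_{L^\infty}\to0 .
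\]
\end{theorem}

\begin{remark}
For given $m>1$, $\varepsilon>0$ and $d$, both conditions hold when $\chi$ is small. If $\varepsilon=1$ and $d\geq3$, they reduce to $\chi\leq4(m-1)/d$. Thus any $\chi$ is allowed once $m\geq1+d\chi/4$.
\end{remark}

\section{Formation of the boundary spike (Proof of Theorem \ref{thm1})}\label{sec3}

\subsection{Reformulation of the problem}
Let $m=\varepsilon=1$. We rename $\chi\lambda x$, $(\chi\lambda)^2t$ and $u/(\chi\lambda^2)$ as $x$, $t$ and $u$, and set
\[
N=\int_x^\infty u\,dy,\qquad p=\chi\ln\frac bw,\qquad \kappa=\frac1\chi .
\]
Then $N(0,t)=1$, $p(0,t)=0$, and \eqref{KS} becomes the case $\nu=1$ of
\begin{equation}\label{Np}
\begin{cases}
N_t=\nu N_{xx}-uv,\\
p_t=\nu p_{xx}+u-\kappa v^2,
\end{cases}
\qquad u=-N_x,\quad v=p_x .
\end{equation}
Other values of $\nu>0$ will arise by scaling. We write $\mathcal H=\partial_t-\nu\partial_x^2$, so that
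\begin{equation}\label{uv}
\mathcal Hu=(uv)_x,\qquad \mathcal Hv=u_x-2\kappa vv_x .
\end{equation}
By \eqref{data}, there is $K>0$ such that
\begin{equation}\label{data2}
N(x,0)\leq K(1+x)^{-1/2},\qquad |v(x,0)|\leq K(1+x)^{-3/4}.
\end{equation}

Let $I=[0,T]$ or $I=(-\infty,T]$. A solution of \eqref{Np} on $\R_+\times I$, smooth for $t>\inf I$, is called \emph{admissible} if
\begin{itemize}
\item $u$ and $v$ are bounded and continuous, and $u\geq0$;
\item $p(0,t)=0$ and $0\leq p\leq C(1+\sqrt x)$ for some $C$;
\item $N(0,t)$ is a positive constant, and $N\to0$ as $x\to\infty$ uniformly in $t$.
\end{itemize}
The strong maximum principle then gives $u>0$ for $x>0$, $t>\inf I$.

Let $S_N$ and $S_D$ be the Neumann and Dirichlet heat semigroups on $\R_+$. The usual contraction argument for
\begin{equation}\label{mild}
(u,v)(t)=S_N(t)(u,v)(0)+\int_0^t\partial_xS_D(t-t')\,(uv,\,u-\kappa v^2)(t')\,dt'
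\end{equation}
in bounded uniformly continuous functions, with $u\in L^1$, gives a unique local solution for $\nu=1$. It continues as long as $u$ and $v$ stay bounded. It is admissible on each compact interval $[0,T]$ of existence, because $u\geq0$ is continuous in time with values in $L^1$, $p-p(\cdot,0)$ is bounded, and $w\leq b$ by the maximum principle.

Theorem \ref{thm1} will follow from two a priori estimates.

\begin{proposition}\label{bounds}
Let $(N,p)$ be admissible, with $\nu=1$ and $N(0,t)=1$.
\begin{enumerate}
\item If $I=[0,T]$ and \eqref{data2} holds, then $p\leq C\sqrt x$ and $u+|v|\leq C$, with $C$ independent of $T$.
\item If $I=(-\infty,T]$ and $\kappa\leq1$, then $p\leq2\sqrt x$ and $u+|v|\leq C$, with $C$ absolute.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{tail}
There are absolute constants $s,\delta\in(0,\frac14]$ and $\eta\in(0,\frac12]$ with the following property. Let $\nu,\kappa\leq\delta$, and let $(N,p)$ be admissible with
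\begin{equation}\label{env}
N(x,t)\leq x^{-\eta}\quad\text{for }x>0,\ t\in I.
\end{equation}
If $I=[0,T]$, assume also that
\begin{equation}\label{env0}
N(x,0)\leq sx^{-\eta},\qquad |v(x,0)|\leq \tfrac s4\,x^{-(1+\eta)/2}.
\end{equation}
Then $N(1,t)\leq1-s$ for all $t\in I$.
\end{proposition}

We use one convention in maximum principle arguments. If $I=(-\infty,T]$ and an extremum is approached along $t_k\to-\infty$, we replace the solution by a limit of the translates $(N,p)(x,t+t_k)$, $t\leq0$. By parabolic regularity a subsequence converges locally, together with its derivatives. The limit is admissible, obeys the same bounds and attains the extremum. Conditions and terms involving the initial time are omitted when $I=(-\infty,T]$.

\subsection{Pointwise estimates}
We first bound the depletion $p$ in terms of the mass.

\begin{lemma}\label{barrier}
Let $(N,p)$ be admissible, $a\geq0$ and $\alpha>0$. Set $\Phi=p+\alpha N-(x-a)/\alpha$. Then on $[a,\infty)\times I$
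\[
\Phi\leq\max\Big\{\sup_{t\in I}\Phi(a,t),\ \sup_{y\geq a}\Phi(y,0)\Big\}.
\]
\end{lemma}

\begin{proof}
As $x\to\infty$, $\Phi\to-\infty$ uniformly in $t$. If the claim fails, $\Phi$ therefore has a maximum at a point with $x>a$ and $t>\inf I$. There $\Phi_x=0$, that is, $v=\alpha u+1/\alpha>0$. Hence
\[
0\leq\mathcal H\Phi=u-\kappa v^2-\alpha uv=-\alpha^2u^2-\kappa v^2<0,
\]
a contradiction.
\end{proof}

The next lemma is the key gradient estimate. Its constants depend on neither $\nu$ nor $\kappa$.

\begin{lemma}\label{grad}
Let $(N,p)$ be admissible, $R,H>0$ and $J=(R/2,3R/2)$. Assume that $p\leq H$ on $J\times I$ and $|v(\cdot,0)|\leq H/R$ on $J$. Then
\[
v^2(R,t)\leq2u(R,t)+(160H/R)^2\quad\text{for all }t\in I.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The characteristic curves.} Put $k=1+2\kappa$, and let $F(z)$, $z\geq1$, solve
\[
F'=\tfrac12\big(kz+\sqrt{k^2z^2+4F}\big),\qquad F(1)=0 .
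\]
Then
\[
F=F'^2-kzF',\quad F'\geq kz,\quad F\geq\frac{z^2-1}2,\quad F''=\frac{(1+k)F'}{2F'-kz}>0 .
\]
The function $D=(2k+1)z-2F'$ satisfies $D(1)=1$ and $D'=-kD/(2F'-kz)$, so $D>0$. Moreover,
\[
zF'-2F=F'D,\qquad \frac{F'^2}{F''}-2F=\frac{k}{1+k}F'D .
\]
For $M>0$ define $f(v,M)=M^2F(|v|/M)$ if $|v|\geq M$, and $f=0$ otherwise. In the region $|v|>M$ the identities above give
\begin{equation}\label{f}
f=f_v^2-kvf_v,\quad f_M=-MF'D<0,\quad
f_{MM}-\frac{f_{vM}^2}{f_{vv}}=2F-\frac{F'^2}{F''}\geq\frac{f_M}M,
\end{equation}
and $f_{vv}=F''>0$. Also, $\Lambda=f_v-v$ has the sign of $v$, and $|\Lambda|\geq2\kappa|v|$.

\emph{Step 2. A contact point.} For $L\geq128$ define on $J\times I$
\[
\varphi_L=\frac{LH}{R\,\zeta(x)}\Big(1+\frac pH\Big)^{1/4},\qquad \zeta(x)=1-\frac{4(x-R)^2}{R^2}.
\]
Since $v$ is bounded, $u\geq f(v,\varphi_L)$ on $J\times I$ when $L$ is large. Let $L_*\geq128$ be the least $L$ with this property. If $L_*=128$, then $v^2\leq2u+\varphi_{128}^2$, and the lemma follows at $x=R$.

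Suppose that $L_*>128$, and write $\varphi=\varphi_{L_*}$. For $128\leq L<L_*$ there are points with $u<f(v,\varphi_L)$. At these points $|v|>\varphi_L$, so they stay away from $\partial J$. Letting $L\uparrow L_*$, we find a point where the nonnegative function $\Theta=u-f(v,\varphi)$ vanishes and $|v|\geq\varphi>H/R$. This point is not at the initial time. Hence $u>0$ there, and so $|v|>\varphi$. Thus $\Theta$ is smooth nearby, and at this point
\[
u=f,\qquad u_x=f_vv_x+f_M\varphi_x,\qquad \mathcal H\Theta\leq0 .
\]

\emph{Step 3. The contradiction.} By \eqref{uv},
\begin{align*}
\mathcal H\Theta={}&vu_x+uv_x-f_v(u_x-2\kappa vv_x)-f_M\mathcal H\varphi\\
&+\nu\big(f_{vv}v_x^2+2f_{vM}v_x\varphi_x+f_{MM}\varphi_x^2\big).
\end{align*}
At the contact point, the coefficient of $v_x$ in the first line is $f-f_v^2+kvf_v=0$. By \eqref{f}, the second line is at least $\nu f_M\varphi_x^2/\varphi$. With $\psi=\ln\varphi$ we obtain
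\begin{equation}\label{contact}
\mathcal H\Theta\geq|f_M|\,\varphi\,\big(\mathcal H\psi+\Lambda\psi_x-2\nu\psi_x^2\big).
\end{equation}
Let $g=\frac1{4(H+p)}\geq\frac1{8H}$. Then
\[
\psi_x=gv-\frac{\zeta'}\zeta,\qquad
\mathcal H\psi=g(u-\kappa v^2)+\nu\Big(4g^2v^2+\frac{\zeta''}\zeta-\frac{\zeta'^2}{\zeta^2}\Big).
\]
Since $g|v|\geq g\varphi\geq16/(R\zeta)$, we have $|\zeta'|/\zeta\leq g|v|/4$ and $|\zeta''|/\zeta\leq g^2v^2/32$. Therefore $\Lambda\psi_x\geq\frac32\kappa gv^2$, and the bracket in \eqref{contact} is at least
\[
g\Big(u+\frac\kappa2v^2\Big)+\nu g^2v^2\Big(4-\frac1{32}-\frac1{16}-\frac{25}8\Big)>0 .
\]
This contradicts $\mathcal H\Theta\leq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
Fix $x>0$ and apply Lemma \ref{barrier} with $a=0$ and $\alpha=\sqrt x$. In case (2) this gives $p(x,t)\leq2\sqrt x$. In case (1) we have $p(y,0)\leq2K\sqrt y\leq K^2\alpha+y/\alpha$, and we get $p(x,t)\leq(2+K^2)\sqrt x$. From now on $C$ is independent of $T$ in case (1), and absolute in case (2).

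Lemma \ref{grad} with $H=C\sqrt R$ yields $v^2\leq2u+C/x$. To estimate $v$ near the boundary, let $S=\sup u$ and $\omega=(1-e^{-\kappa p})/\kappa$. Then
\[
\omega_t-\omega_{xx}=ue^{-\kappa p}\in[0,S],\qquad \omega(0,t)=0,\qquad 0\leq\omega\leq p .
\]
After odd reflection, the gradient estimate for the heat equation on cylinders of radius $r\leq1$ gives $|\omega_x|\leq C(r^{-1}+rS)$ for $x\leq1$. In case (1) the constant includes $\|v(\cdot,0)\|_{L^\infty}$. We take $r=(1+S)^{-1/2}$ and use $v=e^{\kappa p}\omega_x$. Together with the bound for $x\geq1$, this gives
\[
V:=1+\sup|v|\leq C(1+\sqrt S).
\]
Next apply \eqref{mild} on $[t-\tau,t]\cap I$. Since $\|u(t)\|_{L^1}=1$,
\[
\|u(t)\|_{L^\infty}\leq\|u(0)\|_{L^\infty}+\tau^{-1/2}+C\sqrt\tau\,VS,
\]
where the first term is absent in case (2). The choice $\sqrt\tau=1/(2CV)$ gives $S\leq CV$. Hence $S$ and $V$ are bounded.
\end{proof}

\subsection{The tail estimate}
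Throughout this subsection $(N,p)$ is admissible and satisfies \eqref{env}-\eqref{env0}. For the moment $s,\nu,\kappa\in(0,\frac14]$ and $\eta\in(0,\frac12]$ are arbitrary. Put $\sigma=(1-\eta)/2\in[\frac14,\frac12)$, and note that $p(x,0)\leq sx^\sigma$.

We first show that the presence of bacteria forces $p$ to grow.

\begin{lemma}\label{growth}
We have $p\leq11x^\sigma$. For each $0\leq\rho\in C_c^\infty(0,\infty)$ there is a constant $C_\rho$, depending only on $\rho$, such that
\begin{equation}\label{grow}
\frac d{dt}\int_0^\infty p\rho\,dx\geq\frac12\int_0^\infty u\rho\,dx-C_\rho(\kappa+\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $P(r)$ be the supremum of $p$ on $[0,r]\times I$. We apply Lemma \ref{barrier} with $a=r$ and $\alpha=r^{1-\sigma}$, so that $\alpha r^{-\eta}=r/\alpha=r^\sigma$. Then $\Phi(r,t)\leq P(r)+r^\sigma$. Since $y^\sigma\leq r^\sigma+(y-r)/\alpha$ for $y\geq r$, we also have $\Phi(y,0)\leq2sr^\sigma$. Hence
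\[
P(2r)\leq P(r)+2r^\sigma .
\]
As $v$ is bounded, $P(r)\to0$ when $r\to0$. Summing over dyadic scales gives $P(r)\leq2r^\sigma/(2^\sigma-1)\leq11r^\sigma$.

Lemma \ref{grad} with $H=11(2R)^\sigma$ now gives $v^2\leq2u+Cx^{-1-\eta}$, with $C$ absolute. We insert both bounds into
\[
\frac d{dt}\int_0^\infty p\rho\,dx=\int_0^\infty\big(u\rho-\kappa v^2\rho+\nu p\rho''\big)dx
\]
and use $\kappa\leq\frac14$.
\end{proof}

Next we bound the outward speed of the mass.

\begin{lemma}\label{speed}
There is an absolute constant $c_0\in(0,1)$ such that
\[
N(\tfrac34,t)\leq N(\tfrac14,t_0)+e^{-1/\nu}\qquad\text{whenever } t_0,t\in I,\ \ 0\leq t-t_0\leq c_0 .
\]
\end{lemma}

\begin{proof}
On $[\frac14,1]\times[t_0,T]$ let $n=N-N(\frac14,t_0)$ and $G(n)=2n+2\nu\ln n$. Define $\Phi=p+G(n)$ where $n>0$, and $\Phi=-\infty$ elsewhere. This function is upper semicontinuous and equals $-\infty$ at $t=t_0$. Since $p\leq11$ and $n\leq2$, we have $\Phi\leq17$.

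Where $n>0$ we have $v=\Phi_x+G'u$, $G'\geq2$ and $\nu G''\geq-G'^2/2$. Hence
\begin{align*}
\mathcal H\Phi&=u-\kappa v^2-G'uv-\nu G''u^2\\
&\leq(1+|\Phi_x|)G'u-\tfrac12(G'u)^2\leq(1+|\Phi_x|)^2 .
\end{align*}
Let $B=400$, $\Gamma=(1+B)^2+2B$ and
\[
\Psi=-3+B(x-\tfrac34)^2+\Gamma(t-t_0).
\]
Then $\Psi>17$ at $x=\frac14$ and $x=1$, and $\mathcal H\Psi>(1+|\Psi_x|)^2$. Thus $\Phi-\Psi$ cannot have a nonnegative maximum. For $t-t_0\leq c_0:=1/\Gamma$ we get $\Phi(\frac34,t)\leq-2$. Since $p\geq0$, this forces $n(\frac34,t)\leq e^{-1/\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Set $s=(c_0/100)^2$ and $a=s^2$. Choose $\eta\in(0,\frac12]$ so small that $a^{-\eta}\leq1+s$, and set $R=s^{-1/\eta}$. These are absolute constants. Suppose that $N(1,t_2)>1-s$ for some $t_2\in I$.

\emph{Step 1. The depletion at time $t_2$ is small.} Apply Lemma \ref{barrier} with this $a$ and $\alpha=s^{-1/2}$. By Lemma \ref{growth} and \eqref{env},
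\[
\Phi(a,t)\leq11\sqrt s+\alpha(1+s).
\]
At the initial time, $\Phi(y,0)\leq s(1+y)+2\sqrt s-(y-a)\sqrt s\leq4\sqrt s$. Since $N(x,t_2)>1-s$ for $x\leq1$, we obtain
\begin{equation}\label{small}
p(x,t_2)\leq11\sqrt s+2\alpha s+1/\alpha=14\sqrt s\qquad\text{for }a\leq x\leq1 .
\end{equation}

\emph{Step 2. The mass has crossed recently.} We claim that there is an absolute constant $\tau$ such that, if $\delta$ is small, then
\begin{equation}\label{quiet}
N(a,t_1)\leq2s\qquad\text{for some }t_1\in[t_2-\tau,t_2]\cap I .
\end{equation}
Fix $0\leq\rho_1\in C_c^\infty(0,\infty)$ with $\rho_1=1$ on $[a,R]$. Choose $\tau$ and $\delta$ so that
\[
\frac{s\tau}4>11\int_0^\infty x^\sigma\rho_1\,dx,\qquad 2C_{\rho_1}\delta\leq\frac s4 .
\]
If $[t_2-\tau,t_2]\not\subset I$, we take $t_1=0$ and use \eqref{env0}. Otherwise, suppose that \eqref{quiet} fails. Since $N(R,t)\leq s$, we then have $\int_a^Ru\,dx>s$ throughout $[t_2-\tau,t_2]$. By \eqref{grow}, $\int p\rho_1$ increases by at least $s\tau/4$ on this interval. This contradicts $0\leq p\leq11x^\sigma$.

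\emph{Step 3. The time spent in transit.} Consider
\[
E=\int_{t_1}^{t_2}\!\int_{1/4}^{3/4}u\,dx\,dt=\int_{t_1}^{t_2}\big(N(\tfrac14,t)-N(\tfrac34,t)\big)dt .
\]
Fix $\rho_2\in C_c^\infty(\frac18,1)$ with $0\leq\rho_2\leq1$ and $\rho_2=1$ on $[\frac14,\frac34]$. Integrating \eqref{grow} and using \eqref{small} and $p\geq0$, we get
\begin{equation}\label{upper}
E\leq28\sqrt s+4C_{\rho_2}\delta\tau=0.28\,c_0+4C_{\rho_2}\delta\tau .
\end{equation}

On the other hand, $N(\frac14,t_1)\leq2s$ and $N(\frac34,t_2)>1-s$. By Lemma \ref{speed} this requires $t_2-t_1>c_0$. We may therefore write
\begin{align*}
E={}&\int_{t_1}^{t_2-c_0}\big(N(\tfrac14,t)-N(\tfrac34,t+c_0)\big)dt\\
&+\int_{t_2-c_0}^{t_2}N(\tfrac14,t)\,dt-\int_{t_1}^{t_1+c_0}N(\tfrac34,t)\,dt .
\end{align*}
By Lemma \ref{speed}, the first integrand is at least $-e^{-1/\nu}$, the second is at least $1-s-e^{-1/\nu}$, and the third is at most $2s+e^{-1/\nu}$. Hence
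\[
E\geq(1-3s)c_0-(\tau+2)e^{-1/\delta}.
\]
For a sufficiently small absolute constant $\delta$, this contradicts \eqref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Global existence and boundedness follow from the local theory and Proposition \ref{bounds}(1). Let $\chi\geq\chi_0:=1/\delta$.

Consider any admissible solution with $\nu=1$, $N(0,t)=1$ and
\[
A:=\sup_{x>0,\ t\in I}x^\eta N(x,t)<\infty .
\]
We claim that
\begin{equation}\label{A}
A\leq
\begin{cases}
\delta^{-2}&\text{if }I=(-\infty,T],\\
\max\{\delta^{-2},\,K/s,\,(4K/s)^2\}&\text{if }I=[0,T]\text{ and \eqref{data2} holds}.
\end{cases}
\end{equation}
Suppose not, and choose $(x_*,t_*)$ with $x_*^\eta N(x_*,t_*)>(1-s)A$. Since $N\leq1$ and $A>16$, we have $x_*>1$. Set $\mu=Ax_*^{-\eta}$, $h=\sqrt{\mu x_*}$ and
\[
\widetilde N(x,t)=\frac1\mu N\Big(x_*x,\frac{x_*^2}ht\Big),\qquad
\widetilde p(x,t)=\frac1h\,p\Big(x_*x,\frac{x_*^2}ht\Big).
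\]
This is an admissible solution of \eqref{Np} with the same $\kappa$ and with $\nu=1/h\leq A^{-1/2}<\delta$. It satisfies \eqref{env} by the definition of $A$. If $I=[0,T]$, then \eqref{data2} and $\eta\leq\frac12$ give
\[
\widetilde N(x,0)\leq\frac KA\,x^{-\eta},\qquad |\widetilde p_x(x,0)|\leq\frac K{\sqrt A}\,x^{-(1+\eta)/2},
\]
so \eqref{env0} holds as well. But $\widetilde N(1,ht_*/x_*^2)>1-s$, contrary to Proposition \ref{tail}. This proves \eqref{A}.

For the solution of \eqref{KS}-\eqref{bc}, $A$ is finite on each $[0,T]$. Indeed $N_t=N_{xx}+vN_x$ with $v$ bounded, and $Ce^{Ct}(1+x)^{-\eta}$ is a supersolution for large $C$. The bound \eqref{A} does not depend on $T$, which proves (1).

Let $\mathcal E$ be the set of solutions on $\R_+\times\R$ with $\nu=1$ and $N(0,t)=1$ that are admissible on every $(-\infty,T]$ and have $\sup x^\eta N<\infty$. By \eqref{A} and Proposition \ref{bounds}(2), each of them satisfies
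\begin{equation}\label{univ}
N\leq\delta^{-2}x^{-\eta},\qquad 0\leq p\leq2\sqrt x,\qquad u+|v|\leq C,
\end{equation}
with $C$ absolute. Let $\mathcal A$ consist of their values $(u,w)$ at $t=0$, written in the original variables. Then \eqref{univ} gives \eqref{attr}.

Bounds on $u$ and $v$ give uniform H\"older bounds on them by parabolic regularity. Together with the tail bound, this shows that every sequence in $\mathcal E$ has a subsequence converging locally to an element of $\mathcal E$, with $u(\cdot,0)$ converging in $L^1$. By the H\"older bound, this last convergence is also uniform. Hence $\mathcal A$ is compact.

By (1) and Proposition \ref{bounds}(1), the same argument applies to the translates $(N,p)(x,t+t_k)$ of our solution, for any $t_k\to\infty$. Their limits belong to $\mathcal E$, which proves (2). Finally, (3) follows from (2) and \eqref{attr}, since the bounds there show that the mass outside any fixed interval $[0,r]$ tends to zero as $\chi\to\infty$. \qed

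\section{Global regularity for $m>1$ (Proof of Theorem \ref{thm2})}\label{sec4}

\subsection{Reformulation of the problem}
In this section we set
\[
\beta=m-1,\qquad j=\frac\chi2+\beta,\qquad a=j+\varepsilon,\qquad p=-\ln w,\qquad q=uw^\beta .
\]
Then \eqref{KS} reads
\begin{equation}\label{up}
u_t=\Delta u+\chi\nabla\cdot(u\nabla p),\qquad p_t=\varepsilon\Delta p-\varepsilon|\nabla p|^2+q .
\end{equation}

We use the standard estimates for the Neumann heat semigroup (cf. \cite{Cao,Win10}). For $1\leq l_1\leq l_2\leq\infty$ and $\gamma=\frac d2(\frac1{l_1}-\frac1{l_2})$,
\begin{equation}\label{semi}
\begin{split}
\|e^{t\Delta}\|_{L^{l_1}\to L^{l_2}}&\leq C(1+t^{-\gamma}),\\
\|\nabla e^{t\Delta}\|_{L^{l_1}\to L^{l_2}}+\|e^{t\Delta}\nabla\cdot\|_{L^{l_1}\to L^{l_2}}&\leq C(1+t^{-\frac12-\gamma})e^{-ct},
\end{split}
\end{equation}
where $l_1>1$ in the second line. Also, the heat kernel has a positive lower bound at each positive time.

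A contraction argument gives a unique local solution of \eqref{up}. It is smooth on $\overline\Omega\times(0,T_{\max})$ and continues as long as $\|u\|_{L^\infty}+\|p\|_{W^{1,\infty}}$ stays bounded. We have $u>0$ for $t>0$, the mass is conserved, and $\|w(t)\|_{L^\infty}$ is nonincreasing. Fix $\tau\in(0,1]$ with $3\tau<T_{\max}$. Constants below may depend on the data and on $\tau$, but not on $t$. The main a priori estimate is the following.

\begin{proposition}\label{Lk}
Assume \eqref{c1} and \eqref{c2}. There are $k\in(d/2,d)$ and $C>0$ such that $\|q(t)\|_{L^k}\leq C$ for $\tau\leq t<T_{\max}$.
\end{proposition}

\subsection{A priori estimates}
We begin with the inequality of Li-Yau type. It says that $w^{-j}$ is a supersolution of a heat equation with the diffusivity of the \emph{bacteria}.

\begin{lemma}\label{LiYau}
Assume \eqref{c1}. There is $M\geq0$ such that
\[
Q:=\Delta p+j|\nabla p|^2-p_t\leq M\qquad\text{on }\overline\Omega\times[\tau,T_{\max}).
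\]
\end{lemma}

\begin{proof}
By \eqref{up}, $Q=(1-\varepsilon)\Delta p+a|\nabla p|^2-q$. Let $\mathcal L=\partial_t-\varepsilon\Delta+2\varepsilon\nabla p\cdot\nabla$. Differentiating \eqref{up} and using $q=ue^{-\beta p}$, we find
\begin{align*}
\mathcal L\Delta p&=\Delta q-2\varepsilon|D^2p|^2,\\
\mathcal L|\nabla p|^2&=2\nabla p\cdot\nabla q-2\varepsilon|D^2p|^2,\\
\mathcal Lq&=(1-\varepsilon)\Delta q+2a\nabla p\cdot\nabla q
+q\Big[(\chi+\beta-\beta\varepsilon)\Delta p+\beta\Big(a+\frac\chi2\Big)|\nabla p|^2-\beta q\Big].
\end{align*}
All derivatives of $q$ cancel in $\mathcal LQ$. Substituting $a|\nabla p|^2=Q+q-(1-\varepsilon)\Delta p$ in the bracket gives
\[
\mathcal LQ+\beta\Big(1+\frac\chi{2a}\Big)qQ
=-2\varepsilon(1+j)|D^2p|^2-\frac\chi{2a}\Big[\big(\chi+\beta+(\beta+2)\varepsilon\big)q\Delta p+\beta q^2\Big].
\]
Since $|D^2p|^2\geq(\Delta p)^2/d$, the right-hand side is nonpositive provided that
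\[
d\chi\big(\chi+\beta+(\beta+2)\varepsilon\big)^2\leq16\beta\varepsilon(1+j)a,
\]
which is \eqref{c1}.

On $\partial\Omega$ we have $\partial_{\mathbf n}p_t=\partial_{\mathbf n}q=0$, so $\partial_{\mathbf n}\Delta p=\partial_{\mathbf n}|\nabla p|^2$ by \eqref{up}. Convexity and $\partial_{\mathbf n}p=0$ then give
\[
\partial_{\mathbf n}Q=(1+j)\,\partial_{\mathbf n}|\nabla p|^2\leq0 .
\]
The maximum principle yields the claim with $M=\max\{0,\max Q(\cdot,\tau)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lk}]
Condition \eqref{c2} means that $d\chi^2/2<j^2$. Choose $k\in(d/2,d)$ with $k\chi^2<j^2$, and set $r=(k-1)j/2>0$. Since $d\geq2$, \eqref{c2} also gives $\chi<2\beta$, and hence $r<\beta k$.

Let $Z=u^kw^r$ and $\xi=\nabla\ln u$. We use the first equation of \eqref{up} and $p_t=\Delta p+j|\nabla p|^2-Q$, and integrate by parts:
\begin{align*}
\frac d{dt}\int_\Omega Z={}&-\int_\Omega Z\Big[k(k-1)|\xi|^2-k\big(2r-(k-1)\chi\big)\xi\cdot\nabla p\\
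&\hspace{22mm}+r(r+j-k\chi)|\nabla p|^2\Big]+r\int_\Omega QZ .
\end{align*}
The quadratic form in brackets has discriminant $k(k-1)^2(k\chi^2-j^2)<0$, so it is positive definite. By Lemma \ref{LiYau}, for some $c>0$,
\[
\frac d{dt}\int_\Omega Z+c\int_\Omega|\nabla Z^{1/2}|^2\leq rM\int_\Omega Z .
\]
The integral $\int_\Omega Z^{1/k}=\int_\Omega uw^{r/k}$ is bounded. The Gagliardo-Nirenberg and Young inequalities therefore give
\[
(rM+1)\int_\Omega Z\leq c\int_\Omega|\nabla Z^{1/2}|^2+C .
\]
Thus $\int_\Omega Z$ is bounded. Since $q^k=Zw^{\beta k-r}\leq CZ$, the proof is complete.
\end{proof}

We now show that $w$ is everywhere comparable to its mean $y(t)=|\Omega|^{-1}\int_\Omega w(x,t)\,dx$.

\begin{lemma}\label{harnack}
There are $c,C>0$ such that $c\,y(t)\leq w(x,t+\tau)\leq Cy(t)$ for $x\in\Omega$ and $\tau\leq t<T_{\max}-\tau$.
\end{lemma}

\begin{proof}
Let $\bar w(\sigma)=e^{\varepsilon\sigma\Delta}w(t)$ for $0\leq\sigma\leq\tau$. Then $w(t+\sigma)\leq\bar w(\sigma)$ and $c_1y(t)\leq\bar w(\tau)\leq Cy(t)$. This gives the upper bound.

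For $\theta\in(0,1)$ let $z(\sigma)=w(t+\sigma)^\theta\bar w(\sigma)^{1-\theta}$. The geometric mean is concave and $w_t=\varepsilon\Delta w-qw$, so
\[
z_\sigma\geq\varepsilon\Delta z-\theta q\bar w .
\]
We estimate $q\bar w$ in $L^1$ for $\sigma\leq\tau/2$ and in $L^k$ for $\sigma\geq\tau/2$. By Proposition \ref{Lk} and \eqref{semi},
\[
\big\|e^{\varepsilon(\tau-\sigma)\Delta}(q\bar w)\big\|_{L^\infty}\leq Cy(t)\big(\sigma^{-\frac d{2k}}+(\tau-\sigma)^{-\frac d{2k}}\big).
\]
This is integrable in $\sigma$, so $z(\tau)\geq(c_1-C\theta)y(t)$. Fixing $\theta$ small and using $\bar w(\tau)\leq Cy(t)$, we obtain the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $k>d/2$, we can choose $l\in(d,\infty)$ with $\frac1k-\frac1l<\frac1d$. Duhamel's formula for $w$ on $[t-\tau,t]$, with \eqref{semi} and Proposition \ref{Lk}, gives
\[
\|\nabla w(t)\|_{L^l}\leq C\|w(t-\tau)\|_{L^\infty}\qquad\text{for }3\tau\leq t<T_{\max}.
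\]
By Lemma \ref{harnack}, the right-hand side is at most $C\min w(\cdot,t)$. Hence $\|\nabla p(t)\|_{L^l}\leq C$.

Fix $l'\in(d,l)$ and $T<T_{\max}$, and let $S=\sup_{t\leq T}\|u(t)\|_{L^\infty}$. Duhamel's formula for $u$, H\"older's inequality and conservation of mass give
\[
S\leq C+C\sup_{3\tau\leq t\leq T}\|u\nabla p\|_{L^{l'}}\leq C+CS^{1-\frac1{l'}+\frac1l}.
\]
Thus $u$ is bounded independently of $T$, and so is $q$. Repeating the estimate for $\nabla w$ with $k=l=\infty$ shows that $\nabla p$ is bounded. By Lemma \ref{harnack}, $p$ is bounded on bounded time intervals. Therefore $T_{\max}=\infty$.

It remains to find the large-time behavior. By Lemma \ref{harnack}, $w(x,t)$ is comparable to $y(t)$ for $t\geq2\tau$. Hence $-y'=|\Omega|^{-1}\int_\Omega uw^m$ is comparable to $y^m$, and so $y$ is comparable to $t^{-1/\beta}$. It follows that $\|uw^m\|_{L^\infty}=O(t^{-1-1/\beta})$. Duhamel's formula and the exponential factor in \eqref{semi} now give, in turn,
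\[
\|\nabla w\|_{L^\infty}=O(t^{-1-1/\beta}),\qquad \|\nabla p\|_{L^\infty}=O(t^{-1}),\qquad \|u-\bar u\|_{L^\infty}=O(t^{-1}).
\]
Consequently $w=(1+O(t^{-1}))y$ and $y'=-(\bar u+O(t^{-1}))y^m$. Integration gives $y^{-\beta}=\beta\bar ut+O(\ln t)$, which completes the proof. \qed

\end{document}
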